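\documentclass[envcountsame,runningheads,11pt]{llncs}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Adv}{\mathfrak{C}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\EVec}{\operatorname{EVec}}
\newcommand{\SEVec}{\operatorname{SEVec}}
\newcommand{\MaxEVec}{\operatorname{MaxEVec}}
\newcommand{\Jordan}{\operatorname{Jordan}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\toto}{\rightrightarrows}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\spnewtheorem{myexample}[theorem]{Example}{\bfseries}{\itshape}
\spnewtheorem{myquestion}[theorem]{Question}{\bfseries}{\itshape}

\begin{document}
\title{Least Discrete Advice for Several Eigenvectors,\\ with and without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
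\titlerunning{Least Discrete Advice for Several Eigenvectors}
\institute{}
\maketitle

\begin{abstract}
Eigenvectors cannot be computed from approximations to a matrix alone.
They can once the matrix comes with a suitable integer from a bounded range.
For real symmetric $n\times n$-matrices, Ziegler determined the least size of
this range to be $\lfloor\log_2n\rfloor+1$ for one eigenvector and $n$ for a basis.
We treat every number $k$ of linearly independent eigenvectors, and we remove
the hypothesis of symmetry.

For symmetric matrices, exactly $\big(k+\lfloor\log_2(n-k+1)\rfloor\big)$-fold
advice is needed. For arbitrary matrices having $k$ independent eigenvectors
the answer is $\frac n2\log_2\big(1+k\min(k,n-k)/n\big)$, up to an additive error
of at most $4n$. We determine it exactly for $k\le\sqrt n$, where it equals
$n+(k-1)^2$, and for all $k\ge\lfloor n/2\rfloor$. Finally we obtain the exact
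complexities of finding a maximal independent system of eigenvectors and of
finding a Jordan basis. They are asymptotic to $\frac n2\log_2n$ and to
$\frac13(2n)^{3/2}$, respectively.
\end{abstract}

\section{Introduction}
In Recursive Analysis \cite{Weihrauch} a real matrix is given through rational
approximations with error bounds. This suffices to compute its eigenvalues, but
not any eigenvector \cite{LA}. The obstacle is discontinuity, and finitely many
case distinctions remove it. \textsc{Ziegler} \cite{Ziegler} asked for the least
number of cases. He proved that, for real symmetric $n\times n$-matrices, it is
$\lfloor\log_2n\rfloor+1$ if one eigenvector is sought, and $n$ if an entire basis is
\cite[Sections~4.2 and~4.3]{Ziegler}. These two theorems leave open what happens
between $1$ and $n$ eigenvectors, and what happens without symmetry.
The present work addresses both questions.

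\subsection{Motivating Examples}
A symmetric matrix loses eigenvectors under perturbation only when an
eigenvalue splits. In general there is a second way.

\begin{myexample}
The zero $2\times2$-matrix is a limit of nilpotent Jordan blocks, whose single
eigenline can be prescribed at will. Each such block is in turn a limit of
matrices with two eigenlines. So the number of independent eigenvectors
is neither upper nor lower semicontinuous.
\end{myexample}
Merging Jordan blocks destroys eigenvectors, and splitting eigenvalues supplies
new ones to be destroyed. This has a surprising effect.

\begin{myexample}
By Theorems~\ref{t:Sym} and~\ref{t:Gen} below, finding $k=1,2,3,4$ independent
eigenvectors of a symmetric $4\times4$-matrix takes $3,3,4,4$ values of advice.
For an arbitrary $4\times4$-matrix having that many, it takes $4,5,5,4$.
In particular, $n$-fold advice does not always suffice.
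\end{myexample}

\subsection{Complexity Measures and Results}
Fix $\IK\in\{\IR,\IC\}$, and let $\calM_n$ be the set of $n\times n$-matrices
over $\IK$ whose eigenvalues all lie in $\IK$. For $A\in\calM_n$ let $p(A)$
be the number of distinct eigenvalues. Write $m_\lambda$ and $g_\lambda$ for the
algebraic and the geometric multiplicity of $\lambda$.
Then $g(A):=\sum_\lambda g_\lambda$ is the number of Jordan blocks.
For $1\le k\le n$ we consider the following multivalued mappings.
\begin{itemize}
\item $\EVec_{n,k}$ maps $A\in\calM_n$ with $g(A)\ge k$ to the linearly
independent $k$-tuples of its eigenvectors. Its restriction to self-adjoint
matrices is called $\SEVec_{n,k}$.
\item $\MaxEVec_n$ maps $A\in\calM_n$ to the linearly independent
$g(A)$-tuples of its eigenvectors. The length of the tuple is part of the output.
\item $\Jordan_n$ maps $A\in\calM_n$ to the $S\in\GL_n(\IK)$ for which
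$S^{-1}AS$ is in Jordan form.
\end{itemize}
A \emph{name} of $A$ is a sequence of matrices $Q_i$ with (complex) rational
entries and $\|A-Q_i\|\le2^{-i}$. A \emph{realizer} of $f$ maps each name of each
$A\in\dom f$ to a name of some element of $f(A)$. As in \cite{Ziegler}, $f$ is
\emph{continuous on} $D$ if each $A\in D$ has some $y\in f(A)$ such that every
neighbourhood of $y$ meets $f(A')$ for all $A'\in D$ close enough to $A$.

\begin{definition}
\begin{enumerate}
\item[a)] $\Adv_{\rm c}(f)$ is the least number of sets that cover $\dom f$
and on each of which $f$ is computable.
\item[b)] $\Adv_{\rm t}(f)$ is defined likewise with ``continuous'' for ``computable''.
\item[c)] $\Adv_{\rm w}(f)$ is the least $N$ such that $f$ has a realizer whose
domain is covered by $N$ sets on each of which this realizer is continuous.
\end{enumerate}
\end{definition}
Item~c) is the \emph{weak} advice of \cite{Ziegler}, which may depend on the name
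of the input. Both $\Adv_{\rm t}$ and $\Adv_{\rm w}$ are at most $\Adv_{\rm c}$.
We prove every upper bound for $\Adv_{\rm c}$, and every lower bound for
$\Adv_{\rm t}$ and $\Adv_{\rm w}$. Accordingly, $\Adv$ stands for any of the three.

Three integer sequences enter the results. Let $w(m)$ be the total number of
ones in the binary expansions of $0,1,\ldots,m-1$. For $r\ge1$ put $w_r(1):=0$ and
\begin{equation}\label{e:w}
w_r(m):=\max\big\{\min(a,r)+w_r(a)+w_r(b)\;:\;a+b=m,\ 1\le a\le b\big\}.
\end{equation}
Let $h(n)$ be the number of steps in a longest chain of partitions of $n$
under the dominance order, that is, under comparison of all partial sums.

\begin{fact}\label{f:Comb}
\begin{enumerate}
\item[a)] {\rm\cite{McIlroy}} The function $w$ satisfies (\ref{e:w}) with $a$
in place of $\min(a,r)$, the maximum being attained at $a=\lfloor m/2\rfloor$.
Moreover $w(m)=\frac m2\log_2m+O(m)$.
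\item[b)] {\rm\cite{Brylawski}} If one partition covers another in the dominance
order, it arises from it by replacing two parts $a\ge b\ge1$ with $a+1$ and $b-1$.
\item[c)] {\rm\cite{GK}} For $n=\binom{t+1}2+s$ with $0\le s\le t$, one has
$h(n)=(t^3-t)/3+st$.
\end{enumerate}
\end{fact}
Hence $m-1\le w_r(m)\le w(m)$, and $w_r(m)=w(m)$ for $r\ge\lfloor m/2\rfloor$.
The following table collects the values of $\Adv$. The entries marked $*$ are
Ziegler's; the others are proved in Section~\ref{s:Appl}.
\begin{center}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l@{\quad}|@{\quad}c@{\qquad}c}
to be found & self-adjoint & arbitrary\\\hline
one eigenvector & $\lfloor\log_2n\rfloor+1$ \ $*$ & $n$\\
$k\le\sqrt n$ eigenvectors & $k+\lfloor\log_2(n-k+1)\rfloor$ & $n+(k-1)^2$\\
$k\ge\lfloor n/2\rfloor$ eigenvectors & the same & $1+w_{n-k+1}(n)$\\
any number $k$ & the same & $\frac n2\log_2\big(1+\frac{k\min(k,n-k)}n\big)\pm4n$\\
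a maximal system & $n$ \ $*$ & $n+w(n)$\\
a Jordan basis & $n$ \ $*$ & $n+h(n)$
\end{tabular}
\end{center}

\subsection{Related Work}
\begin{description}
\item[\sf Effective linear algebra.] \textsc{Ziegler} and \textsc{Brattka} \cite{LA}
showed that the rank suffices as advice for kernels, and the number of distinct
eigenvalues for symmetric diagonalization. The closest predecessor of this work
is \cite{Ziegler}. Our Theorem~\ref{t:Sym} builds on its two ideas for
eigenvectors: taking the logarithm of a multiplicity as advice, and halving
eigenspaces for the lower bound. We know of no earlier determination of $\Adv$ for
$1<k<n$, or for eigenvectors of non-symmetric matrices. A recent constructive
treatment \cite{Driessen} avoids the discontinuity by settling for approximate
eigenvectors.
\item[\sf Measures of discontinuity.] Counting the pieces of a continuous
decomposition goes back to \cite{Weihrauch92}. Advice depending on names is studied
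in \cite{BP}. The game in Section~\ref{s:Game} is an adaptive form of the
witnesses of discontinuity in \cite{Ziegler}. It covers weak advice directly,
an extension that is indicated there without proof.
\item[\sf Perturbation theory.] The possible changes of the Jordan structure under
small perturbations are classical \cite{Gerstenhaber,BT,MP}, as is the continuity
of Jordan bases when that structure is preserved; see \cite{GLR}. We prove the
little we need. Our concern is how often in succession a perturbation can
invalidate a well-chosen answer.
\end{description}

\section{Tools for Bounding the Advice}
\subsection{Computability from Hemicontinuity}
Call a set \emph{definable} if it is first-order definable without parameters
in the ordered field $\IR$. We identify $\IC$ with $\IR^2$.
A multivalued $G$ is \emph{lower hemicontinuous} on $D$ if, for each $A\in D$,
every open set that meets $G(A)$ also meets $G(A')$ for all $A'\in D$ near $A$.

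\begin{lemma}\label{l:Select}
Let $Y$ be a finite disjoint union of definable open subsets of Euclidean
spaces. Let $G:D\toto Y$ have a definable graph and non-empty values that are
closed in $Y$. If $G$ is lower hemicontinuous on $D$, it is computable on $D$.
\end{lemma}
\begin{proof}
A rational open ball $V$ meets $G(A)$ iff there is a rational open ball
$U\ni A$ such that $V$ meets $G(A')$ for all $A'\in U\cap D$. The latter property
of $(U,V)$ is decidable by Tarski's theorem \cite{Tarski}. So we can semi-decide,
given $A$, whether $V$ meets $G(A)$. Search for rational balls $V_i$ of radius at
most $2^{-i}$ that meet $G(A)$ and satisfy $\overline{V_1}\subseteq Y$ and
$\overline{V_{i+1}}\subseteq V_i$. They converge to a point of $G(A)$.
\qed\end{proof}
Below, $Y$ always consists of linearly independent tuples. Up to the values of
the eigenvalues there are only finitely many Jordan structures in dimension $n$.
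Case distinction over these shows that all sets and mappings to which we apply
the lemma are definable. The values of $G$ will be finite unions of linear spaces,
intersected with $Y$. Thus only non-emptiness and hemicontinuity need checking.

\subsection{Witnessing Discontinuity by a Game}\label{s:Game}
The \emph{refutation game} for $f$ has rounds $t=0,\ldots,T$. In round $t$,
\begin{enumerate}
\item[i)] Spoiler picks $A_t\in\dom f\cap U_0\cap\cdots\cap U_{t-1}$;
\item[ii)] Solver answers with some $y_t\in f(A_t)$;
\item[iii)] Spoiler picks a neighbourhood $V_t$ of $y_t$;
\item[iv)] Solver picks an open neighbourhood $U_t$ of $A_t$.
\end{enumerate}
Spoiler wins if $f(A_t)\cap V_s=\emptyset$ for all $s<t$. We then say that he has
made $T$ \emph{moves}. He is of course free to confine his later matrices to
further open sets containing the current one.

\begin{lemma}\label{l:Game}
\begin{enumerate}
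\item[a)] If Spoiler can make $T$ moves against every Solver, then $\Adv(f)\ge T+1$.
\item[b)] Let the values of $f$ consist of tuples of eigenvectors, and let
$A(\varepsilon)\to A_t$ as $\varepsilon\searrow0$. Suppose that a closed set $Z$
contains all eigenvectors of $A(\varepsilon)$ for all small $\varepsilon>0$, but
misses a member $v$ of $y_t$. Then Spoiler can choose $V_t$ such that each of these
$A(\varepsilon)$ has a neighbourhood on which the values of $f$ miss $V_t$.
\end{enumerate}
\end{lemma}
In the situation of b), Spoiler disposes of $y_t$ for good by passing to
$A(\varepsilon)$. He may follow this with any sufficiently small perturbation.

\begin{proof}
a) Take a covering of $\dom f$ by sets on which $f$ is continuous. Solver picks a
set $D\ni A_t$ of the covering and answers with the $y_t$ that continuity on $D$
provides. She chooses $U_t$ such that $f(A)$ meets $V_t$ for all $A\in U_t\cap D$.
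Then no later matrix lies in $D$, so there are at least $T+1$ sets.

For $\Adv_{\rm w}$, take a realizer $F$ and a covering of its domain by sets
on which it is continuous. Call a name \emph{strict} if all its defining
inequalities are. Solver maintains a finite prefix $\tau_t$, with $\tau_{-1}$ empty.
She picks a strict name $\sigma_t$ of $A_t$ extending $\tau_{t-1}$, and a set
$D\ni\sigma_t$ of the covering. She answers with the point named by $F(\sigma_t)$.
Given $V_t$, she extends $\tau_{t-1}$ to a prefix $\tau_t$ of $\sigma_t$ such that $F$
maps all names in $D$ that extend $\tau_t$ to names of points in $V_t$. She lets $U_t$
be the open set of matrices having a strict name that extends $\tau_t$.
Again no later name lies in $D$.

b) Let $W$ be a compact neighbourhood of $v$ disjoint from $Z\cup\{0\}$.
The matrices having an eigenvector in $W$ form a closed set, which misses
$A(\varepsilon)$. Let $V_t$ consist of the tuples having a member in $W$.
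\qed\end{proof}

\subsection{Perturbing Jordan Blocks}
For an eigenvalue $\lambda$ of $A$ and $j\ge1$ put
\[ \kappa_j(\lambda):=\dim\ker(A-\lambda)^j,\qquad
E_j(\lambda):=(A-\lambda)^{j-1}\ker(A-\lambda)^j, \]
and let $\kappa_0(\lambda):=0$. Then $E_1(\lambda)$ is the eigenspace, and
$E_1(\lambda)\supseteq E_2(\lambda)\supseteq\cdots$. The dimension of $E_j(\lambda)$
is $\kappa_j(\lambda)-\kappa_{j-1}(\lambda)$, the number of blocks for $\lambda$ of
size at least $j$.

If $A'\in\calM_n$ is close to $A$, each eigenvalue of $A'$ is close to exactly one
eigenvalue $\lambda$ of $A$. We call it a \emph{child} of $\lambda$. The algebraic
multiplicities of the children of $\lambda$ add up to $m_\lambda$; in particular
$p(A')\ge p(A)$. Quantities attached to a child always refer to $A'$.

\begin{lemma}\label{l:Child}
Let $A'$ be sufficiently close to $A$. Let $\lambda_1,\ldots,\lambda_s$ be distinct
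children of $\lambda$, let $1\le j_i\le n$, and put $J:=j_1+\cdots+j_s$.
\begin{enumerate}
\item[a)] $\sum_i\kappa_{j_i}(\lambda_i)\le\kappa_J(\lambda)$.
\item[b)] Let $v\in E_J(\lambda)$. If equality holds in a), then
$E_{j_1}(\lambda_1)$ contains a vector whose distance from $v$ tends to $0$ as $A'\to A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $q(t):=\prod_i(t-\lambda_i)^{j_i}$. Then
$\ker q(A')=\bigoplus_i\ker(A'-\lambda_i)^{j_i}$, and $q(A')\to(A-\lambda)^J$.
There are only finitely many choices of exponents, so a) follows from lower
semicontinuity of the rank.

For b) write $v=(A-\lambda)^{J-1}x$ with $x\in\ker(A-\lambda)^J$. Kernels of constant
dimension vary continuously, so there is some $x'\in\ker q(A')$ close to $x$.
With $q_1(t):=q(t)/(t-\lambda_1)$, the vector $q_1(A')x'$ is close to $v$.
As $q_1(A')$ annihilates all summands of $\ker q(A')$ but the first, this vector
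lies in $E_{j_1}(\lambda_1)$.
\qed\end{proof}

The lower bounds use two perturbations. In a Jordan basis, a block for $\lambda$ is a
chain $z_1,\ldots,z_a$ with $(A-\lambda)z_1=0$ and $(A-\lambda)z_i=z_{i-1}$ for $i>1$.
\begin{description}
\item[\sf Merging.] Given another block $z'_1,\ldots,z'_b$ for the same eigenvalue,
add $\varepsilon z'_b$ to the image of $z_1$. The two blocks become one of size $a+b$,
with eigenvector $z'_1$. All eigenvectors of the new matrix have $z_1$-coordinate zero.
\item[\sf Peeling.] Choose some blocks for $\lambda$, and add $\varepsilon$ to the last
diagonal entry of each. Each chosen block shrinks by one, and disappears if it had
size one. A new eigenvalue $\lambda+\varepsilon$ appears, with one block of size one
for each chosen block.
\end{description}
Call a block of size $a$ an \emph{$a$-block}, and an eigenvalue \emph{semisimple} if it
has only $1$-blocks.

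The \emph{block game} with parameter $k$ is played on Jordan structures having at
least $k$ blocks. Spoiler chooses the initial position. Before each move, Solver marks
at least $k$ blocks. A \emph{move} consists of merging a marked block with another
block of the same eigenvalue, followed by any number of further mergings and peelings.
At its end there must again be at least $k$ blocks.

\begin{lemma}\label{l:Block}
If Spoiler can make $T$ moves in the block game of dimension $n$ and parameter $k$,
then $\Adv(\EVec_{n,k})\ge T+1$.
\end{lemma}
\begin{proof}
In the refutation game, fix a Jordan basis of $A_t$. Regard a block
$z_1,\ldots,z_a$ as marked if some member of $y_t$ has a non-zero $z_1$-coordinate.
By linear independence at least $k$ blocks are marked. When a marked block is merged,
Lemma~\ref{l:Game}b) applies, $Z$ being the hyperplane on which that coordinate
vanishes. The rest of the move is realized by arbitrarily small perturbations.
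\qed\end{proof}

\begin{observation}\label{o:Quota}
Divide the eigenvalues of a position into groups with \emph{quotas} $k_i$ adding up
to $k$. Suppose that the groups \emph{at rest} have exactly $k_i$ blocks each, and that
not all groups are at rest. Then some group not at rest receives at least $k_i$ marks.
Hence strategies for the groups, with parameters $k_i$ and ending with exactly $k_i$
blocks, can be interleaved, and their numbers of moves add up.
\end{observation}
Indeed, otherwise there would be fewer than $k$ marks in total.

\section{Applications}\label{s:Appl}
\subsection{Several Eigenvectors of a Symmetric Matrix}
\begin{theorem}\label{t:Sym}
For all $1\le k\le n$,
\[ \Adv(\SEVec_{n,k})\;=\;k+\lfloor\log_2(n-k+1)\rfloor. \]
The same value holds for the restriction of $\EVec_{n,k}$ to diagonalizable matrices.
\end{theorem}
\begin{proof}
\emph{Upper bound.} Let $A$ be diagonalizable. Put
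$\varphi(m,j):=j-1+\lfloor\log_2(m-j+1)\rfloor$ for $1\le j\le m$, and $\varphi(m,0):=0$.
An \emph{allocation} consists of integers $0\le k_\lambda\le m_\lambda$ with sum $k$.
Its \emph{cost} is $\sum_\lambda\varphi(m_\lambda,k_\lambda)$. The advice is the least
cost $c(A)$ of an allocation.

Let $m=a+b$ with $1\le a\le b$, and let $1\le j\le m$. Then $j$ can be distributed over
the two parts at a cost of at most $\varphi(m,j)-1$. For $j\le a$ we have
$2(a-j+1)\le m-j+1$, hence $\varphi(a,j)\le\varphi(m,j)-1$. For $j>a$ we have
$\varphi(a,a)+\varphi(b,j-a)=\varphi(m,j)-1$.

Repeated splitting, starting from $(n,k)$, shows $0\le c(A)\le\varphi(n,k)$.
So the advice takes at most $k+\lfloor\log_2(n-k+1)\rfloor$ values.
It also shows, for diagonalizable $A'$ near $A$, that $c(A')<c(A)$ whenever some
eigenvalue with $k_\lambda>0$ in an optimal allocation has more than one child.

Let $G(A)$ consist of the independent $k$-tuples that have $k_\lambda$ members in
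each $E_1(\lambda)$, for some optimal allocation. If $c(A')=c(A)$, each eigenvalue used
by this allocation has a single child, of the same multiplicity. The allocation is
therefore optimal for $A'$ too, and Lemma~\ref{l:Child}b) approximates each member of
the tuple. Since independence is an open condition, $G$ is lower hemicontinuous on
each level set of $c$. Now apply Lemma~\ref{l:Select}.

\emph{Lower bound.} Let $A_t$ be self-adjoint, and let a member $v$ of $y_t$ lie in an
eigenspace $E$ of dimension $a+b$, where $a,b\ge1$. There is an orthogonal decomposition
$E=E'\oplus E''$ of dimensions $a$ and $b$ with $v\notin E'\cup E''$.
Add to $A_t$ the orthogonal projection onto $E'$, multiplied by $\varepsilon$.
Then Lemma~\ref{l:Game}b) applies, $Z$ being the union of $E'$, $E''$ and the other
eigenspaces. So Spoiler can split as he likes any eigenspace that Solver uses.

He starts with $A_0=0$, and in each of the first $k-1$ moves he splits off a simple
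eigenvalue. This is possible because fewer than $k$ eigenvalues are simple, so that
Solver must use the remaining eigenspace. That eigenspace ends up with dimension $n-k+1$.
For $j=\lfloor\log_2(n-k+1)\rfloor$ the following now holds: the eigenspaces of dimension
less than $2^j$ have total dimension less than $k$. As long as $j\ge1$, Solver must
therefore use an eigenspace of dimension at least $2^j$. Spoiler halves it, which
establishes the same statement for $j-1$. Altogether he makes $\varphi(n,k)$ moves.
\qed\end{proof}

\subsection{Several Eigenvectors of an Arbitrary Matrix}
\begin{theorem}\label{t:Gen}
Let $1\le k\le n$.
\begin{enumerate}
\item[a)] $n\le\Adv(\EVec_{n,k})\le n+(k-1)^2$, and the upper bound is attained
if $k^2\le n$.
\item[b)] $\Adv(\EVec_{n,k})\le1+w_{n-k+1}(n)$, with equality if
$k\ge\lfloor n/2\rfloor$.
\item[c)] With $u:=\min(k,n-k)$,
\[ \Big|\,\Adv(\EVec_{n,k})-\frac n2\log_2\Big(1+\frac{ku}n\Big)\Big|\;\le\;4n. \]
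\end{enumerate}
\end{theorem}
By b), the maximum over $k$ is exactly $1+w(n)$, and it is attained at
$k=\lceil n/2\rceil$. By c), advice linear in $n$ suffices precisely when $ku=O(n)$,
that is, when $k$ is within $O(\sqrt n)$ of $1$ or within $O(1)$ of $n$.

We start with the upper bounds. For the first of them the algorithm prefers
eigenvectors that belong to long Jordan blocks. Put
\[ \gamma_\lambda:=\max_{j\ge1}\big(\kappa_j(\lambda)-k(j-1)\big),\qquad
\Phi(A):=\min_S\sum_{\lambda\in S}(\gamma_\lambda-k), \]
where $S$ ranges over the sets of exactly $\min(p(A),k)$ eigenvalues.
Note that $g_\lambda\le\gamma_\lambda\le m_\lambda$.

\begin{lemma}\label{l:Phi}
$\EVec_{n,k}$ is computable on every definable subset of its domain on which
$\Phi$ is locally constant.
\end{lemma}
\begin{proof}
Let $j_\lambda\le n$ be the largest $j$ attaining the maximum in $\gamma_\lambda$.
Let $G(A)$ consist of the independent $k$-tuples with members in
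$\bigcup_{\lambda\in S}E_{j_\lambda}(\lambda)$, for some $S$ attaining the minimum in $\Phi(A)$.

If $j_\lambda\ge2$, maximality gives $\dim E_{j_\lambda}(\lambda)\ge k$. So $G(A)$ is
non-empty if this occurs for some $\lambda\in S$. Otherwise the spaces in question are
entire eigenspaces. Either there are $k$ of them, or they are all the eigenspaces,
of total dimension $g(A)\ge k$. So $G(A)\ne\emptyset$ in any case.

Let $A'$ be near $A$. For distinct children $\lambda_1,\ldots,\lambda_s$ of $\lambda$,
with $s\ge1$ and $J:=\sum_ij_{\lambda_i}$, Lemma~\ref{l:Child}a) gives
\begin{equation}\label{e:gamma}
\sum_i(\gamma_{\lambda_i}-k)\;=\;\sum_i\kappa_{j_{\lambda_i}}(\lambda_i)-kJ
\;\le\;\kappa_J(\lambda)-kJ\;\le\;\gamma_\lambda-k.
\end{equation}
Take $y\in G(A)$ and a corresponding set $S$. Choose a set $S'$ of $\min(p(A'),k)$
children of members of $S$, containing at least one child of each member.
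This is possible because either $|S|=k$, or $S$ is the entire spectrum.
Summing (\ref{e:gamma}) over $S$ yields
\[ \Phi(A')\;\le\;\sum_{\lambda'\in S'}(\gamma_{\lambda'}-k)\;\le\;\Phi(A). \]

Now suppose $\Phi(A')=\Phi(A)$. Then $S'$ is minimizing, and equality holds
throughout (\ref{e:gamma}) for each $\lambda\in S$ and its children in $S'$.
Equality on the right implies $J\le j_\lambda$, hence
$E_{j_\lambda}(\lambda)\subseteq E_J(\lambda)$. Equality in the middle lets us apply
Lemma~\ref{l:Child}b). It approximates each member of $y$ by a vector in some
$E_{j_{\lambda'}}(\lambda')$ with $\lambda'\in S'$. So $G$ is lower hemicontinuous
on the given set, and Lemma~\ref{l:Select} applies.
\qed\end{proof}

\begin{proof}[Theorem~\ref{t:Gen}, upper bounds]
a) We have $k(1-k)\le\Phi\le n-k$. So $\Phi$ takes at most $n+(k-1)^2$ values, and
by Lemma~\ref{l:Phi} it suffices as advice.

\medskip\noindent
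b) Put $r:=n-k+1$ and
\begin{equation}\label{e:Theta}
\Theta(A):=\sum_\lambda\big(w_r(m_\lambda)+g_\lambda\big).
\end{equation}
From $w_r(m)\ge m-1$ and superadditivity we get $n\le\Theta\le n+w_r(n)$.
So $\Theta$ takes at most $1+w_r(n)$ values.

Let $A'$ be near $A$, both in the domain. List the children of an eigenvalue $\lambda$
by their algebraic multiplicities $m_1\ge m_2\ge\cdots$, and let $g_1,g_2,\ldots$ be
the geometric ones. Call all children but the first \emph{minor}. Adding the minor
children to the first, one at a time, we obtain from (\ref{e:w})
\begin{equation}\label{e:minor}
\sum_iw_r(m_i)+\sum_{i\ge2}\min(m_i,r)\;\le\;w_r(m_\lambda).
\end{equation}
If some minor child of some eigenvalue has $m_i\ge r$, then $\Theta(A')<\Theta(A)$,
because $g(A')-g(A)\le n-k<r$. Otherwise use $g_i\le m_i$ for the minor children.
Then (\ref{e:minor}) and Lemma~\ref{l:Child}a) give
\[ \sum_i\big(w_r(m_i)+g_i\big)\;\le\;w_r(m_\lambda)+g_1\;\le\;w_r(m_\lambda)+g_\lambda. \]
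Hence $\Theta(A')\le\Theta(A)$, and equality forces $g_1=g_\lambda$ for every $\lambda$.
In that case Lemma~\ref{l:Child}b), with $s=j_1=1$, approximates every eigenvector of
$A$ by one of $A'$. So $\EVec_{n,k}$ itself is lower hemicontinuous on each level set
of $\Theta$, and Lemma~\ref{l:Select} applies.

\medskip\noindent
c) The cases $k=1$ and $k=n$ follow from a) and b). So let $1<k<n$.
On the matrices with $p\ge k$ we have $k-k^2\le\Phi\le n-k^2$, so these take at most
$n$ values of advice. On the matrices with $p<k$ we have $\Phi=\Gamma-kp$,
where $\Gamma:=\sum_\lambda\gamma_\lambda$. We shall encode $\Gamma$ and $p$ more
economically than $\Phi$ does.

Keep the notation for children from b). Apply (\ref{e:gamma}) to the first child
together with the minor children having $m_i>k$, and use $\gamma_{\lambda_i}\le m_i$
for the others. This bounds $\Gamma(A')-\Gamma(A)$ by the sum of $\min(m_i,k)$ over
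all minor children of all eigenvalues. Since $k\le g\le\Gamma\le n$ on the domain,
the difference is also at most $n-k$. Together,
\begin{equation}\label{e:Gamma}
\Gamma(A')-\Gamma(A)\;\le\sum_{\text{minor children}}\min(m_i,u).
\end{equation}
Define $\psi(x):=\frac x2\log_2(2eu/x)$ for $0<x\le2u$, and $\psi(x):=u\log_2e$ for
$x\ge2u$. This function is positive and concave. Hence $2\psi(x)-\psi(2x)$ is
non-decreasing, and it equals $x$ for $x\le u$. For $0<x\le y$, concavity thus gives
\[ \psi(x)+\psi(y)-\psi(x+y)\;\ge\;2\psi(x)-\psi(2x)\;\ge\;\min(x,u). \]
So in passing from $A$ to $A'$, the quantity $\Psi:=\sum_\lambda\psi(m_\lambda)$ grows
by at least the right-hand side of (\ref{e:Gamma}). Consequently neither
$\lfloor\Psi\rfloor-\Gamma$ nor $p$ decreases under small perturbations.

As advice we give the sum $\lfloor\Psi\rfloor-\Gamma+p$. On each of its level sets,
both $\lfloor\Psi\rfloor-\Gamma$ and $p$ are locally constant. If $p$ is locally
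constant, so are the $m_\lambda$, and hence $\Psi$. Therefore $\Gamma$ and $\Phi$ are
locally constant as well, and Lemma~\ref{l:Phi} applies.

It remains to count values. From $\psi(x)\le\frac x2\log_2\big(e(1+2u/x)\big)$ and
Jensen's inequality with weights $m_\lambda/n$ we get
\[ 0\;\le\;\Psi\;\le\;\frac n2\log_2\Big(e\Big(1+\frac{2up}n\Big)\Big)
\;\le\;\frac n2\log_2\Big(1+\frac{ku}n\Big)+2n. \]
Since $k\le\Gamma\le n$ and $1\le p<k$, the number of values exceeds this bound by at
most $n$. The matrices with $p\ge k$ account for another $n$.
\qed\end{proof}

The lower bounds all come from the block game. The one in b) is the case $m=n$,
$d=n-k$ of the following lemma.

\begin{lemma}\label{l:Strategy}
Let $0\le d<m$. Consider the block game with parameter $m-d$, started from the zero
$m\times m$-matrix.
\begin{enumerate}
\item[a)] Spoiler can make $m-1$ moves and end with exactly $m-d$ blocks.
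\item[b)] If $d\le\lceil m/2\rceil$, he can make $w_{d+1}(m)$ moves and end with
exactly $m-d$ blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
a) In each move Spoiler merges two blocks of the eigenvalue $0$. If only $m-d-1$ blocks
remain in total, he then peels the merged block. This restores the count and leaves the
number of blocks for $0$ unchanged. The other eigenvalues always have fewer than $m-d$
blocks, so some block for $0$ is marked. Thus he can continue until $0$ has a single block.

\medskip\noindent
b) We construct a strategy $\mathcal S(m,d)$ by induction on $m$. For $m\le3$ we have
$w_{d+1}(m)=m-1$ and use a). Let $m\ge4$, and choose $a\le b$ attaining the maximum in
(\ref{e:w}) for $r=d+1$. If $m\le2d+1$, choose $a=\lfloor m/2\rfloor$, as
Fact~\ref{f:Comb}a) permits.

\emph{Opening.} Spoiler makes $\min(a,d+1)$ moves, each merging two $1$-blocks.
Before each of them, the number $j$ of $2$-blocks satisfies $j\le d$ and
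$j<a\le\lfloor m/2\rfloor\le m-d$. So there are at least $m-d$ blocks, some $1$-block is
marked, and there is a second $1$-block. Within the last of these moves he goes on merging
$1$-blocks until there are $a$ blocks of size two, and he peels these. The result is two
semisimple eigenvalues, of multiplicities $a$ and $b$.

We call these eigenvalues, with all that descends from them, the $a$-group and the
$b$-group. It remains to make $w_{d+1}(a)+w_{d+1}(b)$ moves. Put
\[ d_b:=\min(d,\lceil b/2\rceil),\qquad d':=d-d_b. \]
Then $d_b<b$ and $w_{d_b+1}(b)=w_{d+1}(b)$. Also $d'\le\lceil a/2\rceil$, which gives
$d'<a$ for $a\ge2$. If $a=1$, then $m\ge2d+2$ by the choice of $a$, and so $d'=0$.
The quotas $a-d'$ and $b-d_b$ add up to $m-d$.

\emph{Case $d'\ge\lfloor a/2\rfloor$.} Here $w_{d'+1}(a)=w(a)=w_{d+1}(a)$. Spoiler
interleaves $\mathcal S(a,d')$ and $\mathcal S(b,d_b)$ according to
Observation~\ref{o:Quota}.

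\emph{Case $d'<\lfloor a/2\rfloor$.} Put $d_a:=\min(d,\lfloor a/2\rfloor)$. Then
$d_a\ge d'$ and $w_{d_a+1}(a)=w_{d+1}(a)$. We claim that the first $d'$ moves of
$\mathcal S(a,d_a)$ are plain mergings, with no further operation. Indeed, $d'>0$ implies
$a\ge4$ and $d>\lceil b/2\rceil$, hence $d_a=\lfloor a/2\rfloor$. The opening of
$\mathcal S(a,d_a)$ then has $\lfloor a/2\rfloor>d'$ moves, which proves the claim.

These $d'$ moves leave exactly $a-d'$ blocks, and they are available whenever the
$a$-group receives $a-d'\ge a-d_a$ marks. So Spoiler can interleave them with
$\mathcal S(b,d_b)$. At the end of this phase the $b$-group has $b-d_b$ blocks.
Peeling a block of size at least two raises the count by one. Spoiler does this
$d_a-d'\le d_b$ times in the $b$-group, which then rests with exactly
$(m-d)-(a-d_a)$ blocks. Finally he completes $\mathcal S(a,d_a)$.
\qed\end{proof}

\begin{proof}[Theorem~\ref{t:Gen}, lower bounds]
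We use Lemma~\ref{l:Block} throughout. Lemma~\ref{l:Strategy} yields b), and the
bound $n$ in a).

\medskip\noindent
a) Let $2\le k\le\sqrt n$. Spoiler starts from the zero matrix and designates $k$ blocks.
If an undesignated block is marked, he merges it with a shortest designated one.
Otherwise all designated blocks are marked, and he merges a shortest one with an
undesignated block. In both cases the result counts as designated. After $n-k$ moves
there are $k$ blocks, each of size at least $\lfloor n/k\rfloor\ge k$.

Within the last of these moves he peels all $k$ blocks, $k-1$ times in succession.
Now there are $k$ eigenvalues with $k$ blocks each. As long as one of them has several
blocks, fewer than $k$ blocks are alone in their eigenvalue. So some marked block can be
merged. This gives $k(k-1)$ further moves, hence $n-1+(k-1)^2$ in total.

\medskip\noindent
c) We may assume $ku/n\ge64$, since otherwise the claimed lower bound is negative.
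Choose powers of two $B$ and $\ell$ with
\[ u/16<B\le u/8,\qquad 2n/k\le\ell<4n/k. \]
Then $B/\ell>ku/(64n)\ge1$.

\emph{Treating one piece.} Let $c>\ell$ be a power of two. Suppose that some semisimple
eigenvalue has multiplicity $c$, and that the position has exactly $k+c/2$ blocks.
We show that Spoiler can make $\frac c2\log_2(c/\ell)$ moves which turn this eigenvalue
into $c/\ell$ semisimple ones of multiplicity $\ell$, and which change nothing else.

All descendants of the eigenvalue will have blocks of size at most two, and their
multiplicities will be powers of two. The other eigenvalues have $k-c/2$ blocks,
so there are always at least $k$ blocks. As long as the descendants have a $1$-block,
they have fewer than $c/2$ blocks of size two. Hence one of their $1$-blocks is marked.
By parity the same eigenvalue has another $1$-block, and Spoiler merges the two.
If this eigenvalue now has only $2$-blocks and its multiplicity exceeds $2\ell$,
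he peels all its blocks. This replaces it with two semisimple eigenvalues of half
the multiplicity.

When no $1$-block is left, all descendants have multiplicity $2\ell$, and he peels all
blocks of each of them. Each of the multiplicities $c,c/2,\ldots,2\ell$ has contributed
$c/2$ moves. We call the resulting eigenvalues \emph{used}.

\emph{Initial position.} Let $s:=k-B/2$. Both $s$ and $n-s$ are at least $B$. Write each
of them as a sum of copies of $B$ and of distinct smaller powers of two, and call the
summands \emph{pieces}. Each piece of $s$ becomes a semisimple eigenvalue of that
multiplicity. The pieces $c_1\ge c_2\ge\cdots$ of $n-s$ together form a single eigenvalue,
the \emph{reserve}, which has $c_j$ blocks of size at least $j$. As $c_1=B$, the position
has $s+B=k+B/2$ blocks.

Peeling all blocks of the reserve \emph{releases} its largest piece as a semisimple
eigenvalue. It leaves a reserve made of the other pieces, and it does not decrease the
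total number of blocks.

\emph{Order of play.} Spoiler treats all pieces larger than $\ell$, in non-increasing
order of size. Among pieces of equal size, those of $s$ come first. He releases a piece
of the reserve just before treating it. We must check that he can arrange for exactly
$k+c/2$ blocks before treating a piece $c$.

For the pieces of $s$ of size $B$ there is nothing to do. For each later piece there are
at least $k+c/2$ blocks, because the preceding piece was at least as large. The eigenvalues
that are not used have at most $3B\le3k/8$ blocks: at most $B$ each come from the current
piece, from the reserve, and from the small pieces of $s$. There are at most
$n/\ell\le k/2$ used eigenvalues. So merging the blocks of each used eigenvalue into one
would bring the total below $k$. Each merging lowers the total by one, and Spoiler stops
at $k+c/2$. He performs the release and these mergings within the last move on the
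preceding piece.

\emph{Counting.} Pieces $c\le\ell$ have $\log_2(c/\ell)\le0$, and each size below $B$
occurs at most twice. So the number of moves is at least
\begin{align*}
\sum_{\text{pieces }c}\frac c2\log_2\frac c\ell
&\;\ge\;\frac n2\log_2\frac B\ell-B\sum_{i\ge1}i2^{-i}
\;\ge\;\frac n2\log_2\frac{ku}n-3n-2B\\
&\;\ge\;\frac n2\log_2\Big(1+\frac{ku}n\Big)-4n,
\end{align*}
where the last step uses $2B\le n/8$ and $ku/n\ge1$.
\qed\end{proof}

\subsection{Finding a Maximal System of Eigenvectors}
When the number of eigenvectors is not prescribed, their appearance is a source of
discontinuity as well.

\begin{theorem}\label{t:Max}
$\Adv(\MaxEVec_n)=n+w(n)$.
\end{theorem}
\begin{proof}
\emph{Upper bound.} Take $\Theta$ from (\ref{e:Theta}) with $k=1$, so that $w_r=w$ on
all arguments that occur. The advice is $\Theta-p\in\{0,\ldots,n+w(n)-1\}$.
Under small perturbations $\Theta$ does not increase and $p$ does not decrease.
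So both are locally constant on each level set of the advice. There, every eigenvalue has
a single child, of the same geometric multiplicity. Lemmas~\ref{l:Child}b)
and~\ref{l:Select} finish the argument.

\emph{Lower bound.} We play the refutation game from $A_0=0$, treating one eigenvalue at
a time. For a semisimple eigenvalue $\lambda$ of multiplicity $m\ge2$ let
$j:=\lfloor m/2\rfloor$. Spoiler merges $j$ pairs of $1$-blocks, one pair per move.
In a separate move he then peels the $j$ blocks of size two. By Fact~\ref{f:Comb}a),
continuing until all eigenvalues are simple takes $w(n)+n-1$ moves.

A maximal system marks every block. So the answers that precede a merging are disposed
of by Lemma~\ref{l:Game}b), whichever Jordan basis Spoiler uses.

Now let $y_t$ precede the peeling of $\lambda$. Exactly $m-j$ of its members belong to
$\lambda$. Fix a closed disc around $\lambda$ that contains no other eigenvalue of $A_t$.
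The Rayleigh quotient $\langle Av,v\rangle/\langle v,v\rangle$ is continuous in $(A,v)$.
So Spoiler can choose $V_t$ and a neighbourhood of $A_t$ in which every matrix with a
maximal system in $V_t$ has exactly $m-j$ blocks with eigenvalue in the disc.
He stays in this neighbourhood. Since he treats one eigenvalue at a time, all later
matrices have at least $m-\big\lfloor\lceil m/2\rceil/2\big\rfloor$ such blocks.
This is more than $m-j$ unless $m=3$.

For $m=3$ exactly one later matrix has $m-j=2$ such blocks, namely the one right after the
next merging at $\lambda$. The two-dimensional space $E:=\ker(A_t-\lambda)$ is unchanged
by the peeling and by moves at other eigenvalues. On seeing $y_t$, Spoiler fixes some
$z\in E$ that is parallel to no member of $y_t$. He shrinks $V_t$ so that no tuple in it
has a member parallel to $z$. Later he performs that merging so that $z$ is the surviving
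eigenvector. Every maximal system of the resulting matrix contains a multiple of $z$,
and so lies outside $V_t$.
\qed\end{proof}

\subsection{Finding a Jordan Basis}
\begin{theorem}\label{t:Jordan}
$\Adv(\Jordan_n)=n+h(n)$.
\end{theorem}
\begin{proof}
\emph{Upper bound.} The sum of the $r$ largest block sizes for $\lambda$ is
\[ \delta_r(\lambda)\;=\;\sum_{j\ge1}\min\big(\dim E_j(\lambda),r\big)
\;=\;m_\lambda-\max_{j\ge0}\big(\kappa_j(\lambda)-rj\big). \]
By Lemma~\ref{l:Child}a), the values of $\delta_r$ at the children of $\lambda$ add up to
at least $\delta_r(\lambda)$. Let $\pi(A)$ be the partition of $n$ whose $r$-th partial
sum is $\sum_\lambda\delta_r(\lambda)$. Then $\pi(A')$ dominates $\pi(A)$ for $A'$ near $A$.
The advice is $p(A)$ plus the number of steps in a longest chain ending at $\pi(A)$.
It lies in $\{1,\ldots,n+h(n)\}$.

On each level set, both $p$ and $\pi$ are locally constant. So each eigenvalue has a
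single child, with the same $\delta_r$ for all $r$ and hence with the same block sizes.
Let $S^{-1}AS=J$ be in Jordan form, and let $J'$ arise from $J$ by replacing each
eigenvalue with its child. The linear maps $X\mapsto A'X-XJ'$ converge to
$X\mapsto AX-XJ$ as $A'\to A$. Their kernels have the dimension of the centralizer of
$J'$, which equals that of the centralizer of $J$. So they contain matrices close to $S$,
and these are Jordan bases for $A'$. Now apply Lemma~\ref{l:Select}.

\emph{Lower bound.} Let Solver answer $S$ at $A_t$. Choose a compact neighbourhood
$V_t\subseteq\GL_n(\IK)$ of $S$ and a neighbourhood $U$ of $A_t$ such that, for
$S'\in V_t$ and $A'\in U$, the entries of $S'^{-1}A'S'$ differ from those of
$S^{-1}A_tS$ by less than $1$. A matrix in $U$ with a Jordan basis in $V_t$ then has the
same multiset of block sizes as $A_t$. The matrices in Jordan form make up a closed set,
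and so do those with a Jordan basis in the compact set $V_t$. Hence any sufficiently small
perturbation that changes the multiset of block sizes disposes of $S$ for good.

Spoiler first follows a longest chain of partitions through nilpotent matrices, from the
zero matrix to a single block. By Fact~\ref{f:Comb}b), each step turns two blocks
$z_1,\ldots,z_a$ and $z'_1,\ldots,z'_b$ with $a\ge b$ into blocks of sizes $a+1$ and $b-1$.
This is achieved by mapping $z_1$ to $\varepsilon z'_1$: on the span of the two blocks the
index of nilpotency becomes $a+1$, and the kernel has dimension at most two.
He then peels the single block $n-1$ times, which makes $h(n)+n-1$ moves in total.
\qed\end{proof}

\section{Conclusion and Perspectives}
For symmetric matrices, the least advice is now known for every number of eigenvectors.
It never exceeds $n$. Without symmetry it is never below $n$, and it is largest when half
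of a basis is sought. Asking for all eigenvectors adds exactly $n-1$ values to that
maximum, and asking for a Jordan basis raises the order of growth to $n^{3/2}$.

We have not found the exact value of $\Adv(\EVec_{n,k})$ for
$\sqrt n<k<\lfloor n/2\rfloor$. In this range Theorem~\ref{t:Gen} determines it up to an
additive $4n$. That gives the order of magnitude throughout, and the leading term
whenever $k^2/n\to\infty$.

\begin{myquestion}
\begin{enumerate}
\item[a)] In the remaining range, is $\Adv(\EVec_{n,k})-1$ still the number of moves
that Spoiler can make in the block game?
\item[b)] How much advice does a Schur decomposition take? Restriction to self-adjoint
matrices gives the lower bound $n$, and orthonormalizing a Jordan basis gives the upper
bound $n+h(n)$.
\end{enumerate}
\end{myquestion}

\begin{thebibliography}{99}
\bibitem{BT} \textsc{H.~den Boer, G.Ph.A.~Thijsse}: Semi-stability of sums of partial
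multiplicities under additive perturbation. \emph{Integral Equations Operator Theory}
\textbf{3} (1980), 23--42.
\bibitem{BP} \textsc{V.~Brattka, A.~Pauly}: Computation with advice.
\emph{EPTCS} \textbf{24} (2010), 41--55.
\bibitem{Brylawski} \textsc{T.~Brylawski}: The lattice of integer partitions.
\emph{Discrete Math.} \textbf{6} (1973), 201--219.
\bibitem{Driessen} \textsc{B.~Driessen, C.J.F.~van de Ven}: Linear systems and
eigenvectors in constructive mathematics. arXiv:2606.24620 (2026).
\bibitem{Gerstenhaber} \textsc{M.~Gerstenhaber}: On nilalgebras and linear varieties of
nilpotent matrices, III. \emph{Ann. of Math.} \textbf{70} (1959), 167--205.
\bibitem{GLR} \textsc{I.~Gohberg, P.~Lancaster, L.~Rodman}: \emph{Invariant Subspaces of
Matrices with Applications}. Wiley (1986).
\bibitem{GK} \textsc{C.~Greene, D.J.~Kleitman}: Longest chains in the lattice of integer
partitions ordered by majorization. \emph{European J. Combin.} \textbf{7} (1986), 1--10.
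\bibitem{MP} \textsc{A.S.~Markus, E.\`E.~Parilis}: The change of the Jordan structure of a
matrix under small perturbations. \emph{Linear Algebra Appl.} \textbf{54} (1983), 139--152.
\bibitem{McIlroy} \textsc{M.D.~McIlroy}: The number of 1's in binary integers: bounds and
extremal properties. \emph{SIAM J. Comput.} \textbf{3} (1974), 255--261.
\bibitem{Tarski} \textsc{A.~Tarski}: \emph{A Decision Method for Elementary Algebra and
Geometry}. University of California Press (1951).
\bibitem{Weihrauch92} \textsc{K.~Weihrauch}: The TTE-interpretation of three hierarchies of
omniscience principles. \emph{Informatik Berichte} \textbf{130}, FernUniversit\"at Hagen (1992).
\bibitem{Weihrauch} \textsc{K.~Weihrauch}: \emph{Computable Analysis}. Springer (2000).
\bibitem{Ziegler} \textsc{M.~Ziegler}: Real computation with least discrete advice: a
complexity theory of nonuniform computability. arXiv:0811.3782, whose section numbers we
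use. Journal version in \emph{Ann. Pure Appl. Logic} \textbf{163} (2012), 1108--1139.
\bibitem{LA} \textsc{M.~Ziegler, V.~Brattka}: Computability in linear algebra.
\emph{Theoret. Comput. Sci.} \textbf{326} (2004), 187--211.
\end{thebibliography}
\end{document}
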